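# Matching polynomials and a spectral gap in the staggered SU(4) ferromagnetic spin-orbital model beyond one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fibonacci-Lucas ground state degeneracies of the staggered SU(4) ferromagnetic spin-orbital chain are shown to be special cases of an exact formula that also holds in two and three dimensions. On every finite cluster of the honeycomb, square, kagome and diamond lattices, the degeneracy equals the matching polynomial of the cluster evaluated at 4. The same holds on every connected graph of maximum degree three, with the single exception of $K_{3,3}$. With $N$ states per site, the formula holds on all clusters of these lattices, and of any Bravais lattice, precisely when $N$ is at least the coordination number. The residual entropy is therefore a monomer-dimer free energy at negative fugacity. In addition, the spin-orbital model on the honeycomb lattice has a spectral gap of at least $1/180$, whereas it is gapless on the Cayley tree with coordination number four.

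## I. Introduction

Orbital degeneracy in transition-metal oxides leads to exchange models with a spin-1/2 operator $S_j$ and an orbital pseudospin-1/2 operator $T_j$ at each site [1]. We consider the Hamiltonian

$$\mathscr H_G=\sum_{\langle ij\rangle}\left(S_i\cdot S_j-\tfrac14\right)\left(T_i\cdot T_j-\tfrac14\right)\tag{1}$$

on a finite simple graph $G$ with $L$ sites. Each term projects onto the product of a spin singlet and an orbital singlet. This state is maximally entangled and symmetric under exchange of the two sites. A change of on-site basis therefore turns (1) into the case $N=4$ of

$$\mathscr H_G=\frac1N\sum_e s_es_e^\dagger,\qquad s=\sum_{a=1}^N|aa\rangle ,\tag{2}$$

where $s_e$ inserts the vector $s$ on the two ends of the bond $e$, and $N\ge2$. The symmetry group contains O($N$), and on bipartite graphs it contains the staggered SU($N$). The case $N=3$ is the spin-1 biquadratic ferromagnet.

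The chain is well understood. Shi, Zhou, McCulloch and Batchelor [2] identified the degeneracies of (1) under open and periodic boundary conditions as two Fibonacci-Lucas sequences, with residual entropy $\ln(2+\sqrt3)$. They also found logarithmic entanglement for a family of atypical ground states. The counting can be derived from Temperley-Lieb representation theory [3]. Flat Goldstone bands are discussed in Ref. [4], and the exact gap of the open chain is given in Ref. [5]. The Temperley-Lieb structure is lost once the lattice branches.

For general graphs, the quantum Shearer bound [6] gives a lower bound on the degeneracy. It is attained by *generic* interactions on trees [7], and on any graph at suitably large local dimension [8]. These results do not decide the value for a particular, highly symmetric interaction such as (1). As for the gap, the Knabe-type criterion of Hunter-Jones and Lemm [9] yields the lower bound $1-(2\Delta-2)/N$ on graphs of maximum degree $\Delta$. At $N=4$ this gives nothing on any lattice other than the chain.

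The closest mathematical work is in commutative algebra. The ground state subspace of (2) is dual to the multilinear part of a Lovász-Saks-Schrijver ring, and Eq. (4) below follows whenever that ring is a complete intersection. Conca and Welker [10] proved this property for forests and for graphs with a positive matching decomposition into $N$ parts. Such decompositions of grids are studied in Ref. [11]. Kapon [12] proved it for $N\ge\Delta+k-1$, with $k$ the degeneracy of the graph. His bound requires $N\ge5$ both for kagome clusters and for 3-regular graphs. To our knowledge the link to the spin model has not been drawn before. Appendix A adapts the weight method of Ref. [10], so part of Result 1 can also be extracted from these works.

In this article we determine the degeneracy and the residual entropy of (1) in two and three dimensions, and prove a gap on the honeycomb lattice. There are two main new ingredients. The first is a reduction of the model to orbital Heisenberg chains, which settles the kagome lattice. The second is an analysis of a single dimer sliding around the loops of the graph, which settles the borderline value $N=2\Delta-2$.

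Throughout, a cluster is any finite subgraph of a lattice. Tori are taken large enough that every ball of radius four is the same as in the infinite lattice.

## II. The ground state degeneracies

Let $\mathcal K(G)$ be the kernel of $\mathscr H_G$, with projector $\Pi_G$ and dimension $D(G)$. It contains the product state with $|1\rangle+i|2\rangle$ on every site, so it is the ground state subspace. The matching polynomial is

$$\mu(G,x)=\sum_M(-1)^{|M|}x^{L-2|M|},\tag{3}$$

where $M$ runs over all sets of pairwise disjoint bonds, including the empty set.

**Result 1.** *Let $G$ be a cluster of one of the following lattices, with coordination number $z\ge2$:*

- *(a) a Bravais lattice in any dimension, with nearest-neighbor bonds;*
- *(b) the honeycomb or diamond lattice;*
- *(c) the kagome lattice;*
- *(d) the Bethe lattice.*

*If $N\ge z$, then*

$$D(G)=\mu(G,N).\tag{4}$$

*If $N<z$, then (4) fails for some cluster.*

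**Result 2.** *Let $G$ be any connected graph with degrees at most $\Delta$, and let $N\ge\max(2\Delta-2,3)$. Then (4) holds, unless $N=2\Delta-2$ and $G=K_{\Delta,\Delta}$. In that case $D(G)>\mu(G,N)$.*

The proofs are in Appendices A and B. The matching polynomials of the path and the ring obey $\mu_{L+1}=x\mu_L-\mu_{L-1}$. At $x=4$ they give $15,56,209,\dots$ for $L\ge2$ and $52,194,724,\dots$ for $L\ge3$, which are the two sequences of Ref. [2].

For the spin-orbital model, Result 2 includes the honeycomb torus. On the other tori built from (a)-(c) with $N\ge z$, Eq. (4) holds for all but a discrete set of values of a boundary twist angle (cf. Appendix A).

Both proofs start by removing a site $v$. Define

$$\phi_v:\bigoplus_{u\sim v}\mathcal K(G-v-u)\to\mathbb C^N\otimes\mathcal K(G-v),\qquad \phi_v(g)=\Pi_{G-v}\sum_{u\sim v}s_{uv}g_u .$$

Its adjoint has components $s_{uv}^\dagger$, so $\ker\phi_v^\dagger=\mathcal K(G)$. Hence

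$$D(G)=N\,D(G-v)-\sum_{u\sim v}D(G-v-u)+\dim\ker\phi_v .\tag{5}$$

The numbers $\mu(G,N)$ obey the same recursion without the last term.

Suppose that all degrees are at most $\Delta$, with $2\le\Delta\le N$. By the Heilmann-Lieb theorem [13], the zeros of $\mu$ are real and have modulus less than $2\sqrt{\Delta-1}\le\Delta$. Thus $\mu(\cdot,N)$ is positive for $G$ and all its subgraphs. Put $\rho=D/\mu$. If $\rho(G-v-u)\le\rho(G-v)$ for all $u\sim v$, then (5) gives

$$D(G)\ge\rho(G-v)\,\mu(G,N)+\dim\ker\phi_v .\tag{6}$$

By induction on $L$, adding a site never decreases $\rho$. In particular,

$$D(G)\ge\mu(G,N).\tag{7}$$

This is the Shearer bound [6], and the argument allows arbitrary bond vectors.

If (4) holds, then (6) forces every $\phi_v$ in every induced subgraph to be injective. The recursion then holds for characters as well as dimensions. For an on-site symmetry $U=\bigotimes_iU_i$ that fixes $s$ on every bond, we obtain

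$$\mathrm{Tr}_{\mathcal K(G)}\,U=\sum_M(-1)^{|M|}\prod_{i\ \text{not covered by}\ M}\mathrm{Tr}\,U_i .\tag{8}$$

This determines all the ground state multiplets. For the four-site ring it gives $|\chi|^4-4|\chi|^2+2$, with $\chi$ the fundamental SU(4) character. That is $\mathbf{84}\oplus\mathbf{45}\oplus\overline{\mathbf{45}}\oplus\mathbf{20}$, in agreement with the count $84+90+20$ in Ref. [2].

## III. Residual entropy

Consider a lattice of type (a)-(c), with $N\ge\max(z,3)$. Let $a_{2k}(G,v)$ be the number of closed walks of length $2k$ at the root of the tree of self-avoiding walks starting at $v$. Godsil's theorem [14] states that $\sum_va_{2k}(G,v)$ is the sum of the $2k$-th powers of the zeros of $\mu(G,x)$. Therefore

$$\ln\mu(G,N)=L\ln N-\sum_{v}\sum_{k\ge1}\frac{a_{2k}(G,v)}{2k\,N^{2k}} .\tag{9}$$

The number $a_{2k}(G,v)$ depends only on the ball of radius $k$ around $v$. It is at most the corresponding number $t_{2k}\le[4(z-1)]^k$ for the Bethe lattice. Since $4(z-1)<N^2$, the series converges geometrically, uniformly in $G$.

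For regions with vanishing surface-to-volume ratio, Result 1 now gives

$$S_{\!r}=\lim\frac{\ln D(G)}L=\ln N-\sum_{k\ge1}\frac{a_{2k}}{2k\,N^{2k}},\tag{10}$$

where $a_{2k}$ refers to the infinite lattice. This is $\ln N$ plus the monomer-dimer free energy at dimer fugacity $-1/N^2$.

Periodic boundary conditions give the same value. Indeed, cutting a torus open removes constraints, so

$$\mu(G_{\rm torus},N)\le D(G_{\rm torus})\le D(G_{\rm open})=\mu(G_{\rm open},N),$$

and by (9) the two outer terms have the same exponential growth rate.

Replacing $a_{2k}$ by $t_{2k}$ gives the Bethe lattice value as a lower bound:

$$S_{\!r}\ge\ln r-\frac{z-2}2\ln\left(1-r^{-2}\right),\qquad r=\frac{N+\sqrt{N^2-4(z-1)}}2 .\tag{11}$$

To check the closed form, note that its derivative in $N$ is the Bethe lattice Green function $1/(N-z/r)$. For the chain, (11) is an equality and reproduces $\ln(2+\sqrt3)$. For $z=N=4$ the bound is $\ln(27/8)$.

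Truncating (10) gives upper bounds. We have $a_{2k}=t_{2k}$ whenever $k$ is less than the length of the shortest cycle. The first values of $t_{2k}$ are $3,15,87,543,3543$ for $z=3$, and $4,28,232,2092,19864$ for $z=4$. For the spin-orbital model these terms already give the following enclosures.

| Lattice | Residual entropy |
|---|---|
| honeycomb | $1.2727<S_{\!r}<1.2730$ |
| diamond | $\ln(27/8)\le S_{\!r}<1.2187$ |
| square | $\ln(27/8)\le S_{\!r}<1.2246$ |
| kagome | $\ln(27/8)\le S_{\!r}<1.2340$ |

## IV. The spectral gap

Let $\gamma(G)$ be the smallest positive eigenvalue of $\mathscr H_G$.

**Result 3.** *For the spin-orbital model (1):*

- *(i) $\gamma(G)\ge1/180$ on every honeycomb torus and every honeycomb cluster with at least one bond.*
- *(ii) $\gamma(G)\ge(3-2\sqrt2)/4$ on every tree with at least one bond and degrees at most three.*
- *(iii) $\gamma(G)\le1/(4m)$ on the Cayley tree with coordination number four and radius $m$.*

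By (i), no dispersing Goldstone branch reaches zero energy on the honeycomb lattice. By (iii), the exact counting formula does not in itself imply a gap. Parts (i) and (iii) are proved in Appendices C and D.

The lower bounds come from a Hodge-Laplacian identity for the Koszul complex of the bond vectors. Let $g=(g_e)$, where $g_e$ is a state of all sites other than the two ends of $e$. We think of $e$ as occupied by a dimer. Put

$$dg=\sum_es_eg_e,\qquad (Bg)_{\{e,f\}}=s_f^\dagger g_e-s_e^\dagger g_f ,$$

where $\{e,f\}$ runs over pairs of disjoint bonds, each listed in a fixed order. Then $dd^\dagger=N\mathscr H_G$ and $Bd^\dagger=0$.

There are three cases for the product $s_f^\dagger s_e$:

- For $e=f$ it equals $N$.
- For disjoint bonds it equals $s_es_f^\dagger$.
- For adjacent bonds $e=uv$ and $f=vw$, it is a unitary $\Theta_{fe}$ that carries the state at $w$ to $u$. We call this a pivot of the dimer about $v$.

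The cross terms from disjoint bonds cancel between $\|dg\|^2$ and $\|Bg\|^2$, leaving

$$\|dg\|^2+\|Bg\|^2=Q(g)+\sum_e\sum_{f\cap e=\emptyset}\|s_f^\dagger g_e\|^2,\tag{12}$$

where

$$Q(g)=N\|g\|^2+\sum_{e\sim f}\langle g_f,\Theta_{fe}g_e\rangle=\sum_e(N-\nu_e)\|g_e\|^2+\sum_{\{e\sim f\}}\|g_f+\Theta_{fe}g_e\|^2.\tag{13}$$

The first sum over adjacent bonds is over ordered pairs, and the last is over unordered pairs. The number of bonds adjacent to $e$ is $\nu_e\le2\Delta-2$.

If $Q(g)\ge c\|g\|^2$ for all $g$, then taking $g=d^\dagger\psi$ in (12) gives $(N\mathscr H_G)^2\ge cN\mathscr H_G$. Hence

$$\gamma(G)\ge c/N.\tag{14}$$

Because pivots are unitary, we may take $c=N-\lambda$, with $\lambda$ the largest adjacency eigenvalue of the line graph. Now $\lambda+2$ is the largest eigenvalue of the sum of the degree and adjacency matrices of $G$. On a tree this is at most $\Delta+2\sqrt{\Delta-1}$, which proves (ii).

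On the honeycomb torus, $\lambda=4=N$ and this estimate gives zero. There the gap arises because a state that satisfies all the pivots around a hexagon must be antisymmetric in five sites. That is impossible with four states per site.

## V. Entanglement entropy

The degeneracy formula also fixes the entanglement of typical ground states. Take a cluster as in Sec. III, and divide it into parts $A$ and $A'$ by cutting $b$ bonds. Write $D$, $D_A$ and $D_{A'}$ for the three degeneracies.

Since $\Pi_G\le\Pi_A\otimes\Pi_{A'}$, every ground state has entanglement entropy at most $\ln\min(D_A,D_{A'})$. The same inequality gives $\mathrm{Tr}_{A'}\Pi_G\le D_{A'}\Pi_A$, and similarly with the parts exchanged. For a Haar-random ground state, the standard second-moment calculation [15] then yields the mean purity

$$\frac{\mathrm{Tr}(\mathrm{Tr}_{A'}\Pi_G)^2+\mathrm{Tr}(\mathrm{Tr}_A\Pi_G)^2}{D(D+1)}\le\frac{D_A+D_{A'}}D .$$

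By Jensen's inequality, the mean entropy $\bar S$ is at least $\ln[D/(D_A+D_{A'})]$.

Cutting changes $a_{2k}(G,v)$ only for sites within distance $k$ of a cut bond. The number of such sites is at most $b$ times a polynomial in $k$. Thus (4) and (9) give $\ln D\ge\ln D_A+\ln D_{A'}-Cb$, where $C$ depends only on the lattice and on $N$. Consequently

$$0\le\ln\min(D_A,D_{A'})-\bar S\le Cb+\ln2 .\tag{15}$$

Typical ground states therefore obey a volume law, with coefficient $S_{\!r}$ per site of the smaller part. This contrasts with the logarithmic law for the atypical states of Ref. [2].

## VI. Conclusion

The two Fibonacci-Lucas sequences of the spin-orbital chain are the matching polynomials of the path and the ring. The matching polynomial continues to count the ground states exactly on honeycomb, square, kagome and diamond clusters. It also determines their multiplets, their residual entropy and their typical entanglement. On the honeycomb lattice these states are separated from all excitations by a uniform gap.

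Two questions remain open for the lattices with $z=4$. On their untwisted tori we have determined the residual entropy but not the exact degeneracy. We have also not decided whether the spin-orbital model on these lattices is gapped.

## Appendix A

In this Appendix we prove Result 1. By (7), the formula (4) follows from the upper bound $D\le\mu$.

### 1. A limiting model

Write $N=N_0+q\kappa$. Take labels $\alpha=0,1,\dots,q$, with an involution $\alpha\mapsto\bar\alpha$ that fixes 0. There is an orthonormal basis $|\alpha,k\rangle$, with $N_0$ values of $k$ for $\alpha=0$ and $\kappa$ values otherwise, such that

$$s=\sum_\alpha s^\alpha,\qquad s^\alpha=\sum_k|\alpha,k\rangle|\bar\alpha,k\rangle .$$

This follows from $|11\rangle+|22\rangle=|{+}{-}\rangle+|{-}{+}\rangle$, where $|\pm\rangle=(|1\rangle\pm i|2\rangle)/\sqrt2$.

Suppose we are given real weights $w_i(\alpha)$, with $w_i(0)=0$. Assume that on every bond the function

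$$w_{ij}(\alpha)=w_i(\alpha)+w_j(\bar\alpha)$$

has a unique maximum, at a label $\alpha_{ij}\neq0$. Then $\alpha_{ji}=\bar\alpha_{ij}$.

The degeneracy is the codimension of the span of the ranges of the $s_e$. It is unchanged by the invertible map that multiplies $|\alpha,k\rangle_i$ by $e^{tw_i(\alpha)}$. Up to scalars, this map replaces the bond vectors by

$$s_{ij}(t)=\sum_\alpha e^{t[w_{ij}(\alpha)-w_{ij}(\alpha_{ij})]}s^\alpha\ \longrightarrow\ s^{\alpha_{ij}}\qquad(t\to\infty).\tag{A1}$$

Rank cannot increase in a limit, so $D(G)$ is at most the degeneracy of the limiting model.

The limiting model conserves the label $\sigma_i$ at each site. For a labeling $\sigma$, let $G_\sigma$ consist of the sites with $\sigma_i\ne0$ and the bonds with $(\sigma_i,\sigma_j)=(\alpha_{ij},\alpha_{ji})$. In this sector we have the model (2) on $G_\sigma$ with $\kappa$ states per site, together with $n_0(\sigma)$ free sites labeled 0.

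Suppose that each of these smaller models obeys (4). Then

$$D(G)\le\sum_\sigma N_0^{\,n_0(\sigma)}\mu(G_\sigma,\kappa)=\sum_M(-1)^{|M|}(N_0+q\kappa)^{L-2|M|}=\mu(G,N).\tag{A2}$$

For the middle equality, note that requiring $M\subset G_\sigma$ fixes $\sigma$ on the sites covered by $M$ and leaves it free elsewhere.

### 2. Lattices (a), (b) and (d)

Take $\kappa=1$ and $q=z$. Suppose the labels $\alpha_{ij}$ at each site $i$ are distinct. Then $G_\sigma$ has degrees at most one. Both sides of (4) for $G_\sigma$ equal 0 if it has a bond, and 1 otherwise. So it suffices to find suitable weights.

For (a), let $\delta_1,\dots,\delta_z$ be the nearest-neighbor vectors, with $\delta_{\bar\alpha}=-\delta_\alpha$. Put $w_i(\alpha)=-\delta_\alpha\cdot\mathbf r_i$, where $\mathbf r_i$ is the position of site $i$. Then

$$w_{ij}(\alpha)=\delta_\alpha\cdot(\mathbf r_j-\mathbf r_i).$$

All the $\delta_\alpha$ have the same length, so the unique maximum is at $\delta_\alpha=\mathbf r_j-\mathbf r_i$.

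For (b), let the $\delta_\alpha$ point from the first sublattice to the second, and let $\bar\alpha=\alpha$. Put $w_i(\alpha)=-\delta_\alpha\cdot\mathbf r_i$ on the first sublattice and $+\delta_\alpha\cdot\mathbf r_i$ on the second. The same computation applies.

For (d), color the bonds properly with labels $\alpha_{ij}\in\{1,\dots,z\}$, and let $\bar\alpha=\alpha$. Give a root of each component zero weights. For a child $j$ of $i$, put $w_j(\alpha)=-w_i(\alpha)$, adding 1 when $\alpha=\alpha_{ij}$.

### 3. The kagome lattice

Take $\kappa=q=2$, with the two nonzero labels $\pm$ exchanged by the involution. Let $h$ be a linear height function for which no bond is level, and put $w_i(\pm)=\mp h(\mathbf r_i)$. A bond belongs to $G_\sigma$ exactly when its lower end has label $+$ and its upper end has label $-$.

Every kagome site has two higher and two lower neighbors. Hence $G_\sigma$ is bipartite, with degrees at most two. We claim that it has no cycle.

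Each triangle has a bottom, a middle and a top site. The two triangles at a site are related by inversion through that site. So the site is either the middle of both, or the top of one and the bottom of the other. In the second case, its two upward bonds lie in one triangle and its two downward bonds lie in the other.

At each site, a path in $G_\sigma$ uses either two upward bonds or two downward bonds. It can therefore change triangles only at a middle site. Each triangle has only one middle site, so any cycle is confined to two triangles sharing a site. The only cycles there are the triangles themselves, which are excluded because $G_\sigma$ is bipartite.

Thus $G_\sigma$ is a union of paths, each carrying a spin-1/2 Heisenberg ferromagnet. These obey (4) by case (d), and (A2) follows.

### 4. Twists and sharpness

For (a)-(c), $w_{ij}$ depends only on the bond vector, so (A1) is also defined on a torus. For $t=i\theta$ it describes the original model with a twisted boundary condition.

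The analysis of the limiting model above is unchanged on the torus. A minor that is nonzero in the limit is a nonzero entire function of $t$, so its zeros are discrete. Hence $D\le\mu$ outside a discrete set of $\theta$, and (7) gives equality.

If $N<z$, the lattice contains a star with center $v$ and leaves $u_0,\dots,u_N$. Let $g_{u_k}$ be $(-1)^k$ times the totally antisymmetric state of the $N$ leaves other than $u_k$. Then $\sum_ks_{u_kv}g_{u_k}$ is antisymmetric in $N+1$ sites, so it vanishes. Thus $\ker\phi_v\ne0$, and (5) gives $D>\mu$ for this star.

## Appendix B

In this Appendix we prove Result 2. We write $G\setminus e$ for $G$ with both ends of $e$ removed.

### 1. A criterion for injectivity

Suppose that (12) vanishes only at $g=0$. We show that every $\phi_v$ is injective.

Since $dB^\dagger=0$ and $\ker d\cap\ker B=0$, we have $\ker d=\mathrm{ran}\,B^\dagger$. Let $(g_{uv})_{u\sim v}$ lie in $\ker\phi_v$. Then $\sum_us_{uv}g_{uv}$ is in the span of the ranges of the $s_e$ with $e$ in $G-v$. So $(g_{uv})$ extends to some $g\in\ker d=\mathrm{ran}\,B^\dagger$.

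The component at $e$ of a vector in $\mathrm{ran}\,B^\dagger$ is a sum of vectors in the ranges of the $s_f$ with $f$ disjoint from $e$. It is therefore orthogonal to $\mathcal K(G\setminus e)$. Since $g_{uv}\in\mathcal K(G\setminus uv)$, it follows that $g_{uv}=0$.

### 2. Sliding a dimer around a cycle

Take a cycle $r_0,\dots,r_{\ell-1}$, with site indices modulo $\ell$, and put $e_i=r_ir_{i+1}$ for $i\in\mathbb Z$. At step $i$, label the tensor factor at $r_j$ by $j\bmod(\ell-2)$, for $i+2\le j\le i+\ell-1$. Sites off the cycle serve as their own labels.

The pivot from $e_i$ to $e_{i+1}$ moves the factor at $r_{i+2}$ to $r_i=r_{i+\ell}$. It is therefore the identity in these labels. Let $h_i$ be $(-1)^ig_{e_i}$, written in the labels of step $i$. Then

$$\|g_{e_{i+1}}+\Theta_{e_{i+1}e_i}g_{e_i}\|=\|h_{i+1}-h_i\|.\tag{B1}$$

Now let $f=r_{i+1}x$, with $x$ off the cycle. The detour $e_i\to f\to e_{i+1}$ moves the factor at $x$ to $r_i$, and the factor at $r_{i+2}$ to $x$. Hence

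$$\|g_{e_{i+1}}-\Theta_{e_{i+1}f}\Theta_{fe_i}g_{e_i}\|=\|h_{i+1}+\tau_{i,x}h_i\|,\tag{B2}$$

where $\tau_{i,x}$ exchanges the labels $x$ and $(i+2)\bmod(\ell-2)$.

If $\ell=2k$ is even, then $\gcd(\ell,\ell-2)=2$. By the Chinese remainder theorem, as $i$ varies, each site $r_{i+1}$ is paired with every cycle label of the opposite parity.

### 3. Zero modes

Suppose that (12) vanishes at some $g\ne0$. By (13), $g_f=-\Theta_{fe}g_e$ for all adjacent bonds, and by (12), $g_e\in\mathcal K(G\setminus e)$. Since $G$ is connected, every $g_e$ is nonzero, so $\nu_e=N$ for all $e$. Thus $N=2\Delta-2$, $\Delta\ge3$, and $G$ is $\Delta$-regular.

By (B1), $h_i=h$ is constant along any cycle. If $\ell$ is odd, the labeling repeats after the odd number $\ell(\ell-2)$ of steps, which gives $h=-h$. Hence $G$ is bipartite.

Take a shortest cycle, of length $2k$. It has no chord, so each of its sites has $\Delta-2\ge1$ neighbors off the cycle. Let $X_0$ consist of the $k-1$ even cycle labels and the off-cycle neighbors of the odd cycle sites. Define $X_1$ with the parities exchanged. The two sets are disjoint, because $G$ is bipartite.

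By (B2), $h$ is totally antisymmetric in $X_0$ and in $X_1$. Moreover, $s_{r_2r_3}^\dagger g_{e_0}=0$, so contracting a factor in $X_0$ with a factor in $X_1$ annihilates $h$.

In second quantization, with one family of fermions for each set, this contraction is proportional to $K=\sum_a\psi_a\chi_a$. It obeys $[K,K^\dagger]=N-|X_0|-|X_1|$. Since $Kh=0$ and $\|K^\dagger h\|^2\ge0$, we obtain

$$2\Delta-2=N\ge|X_0|+|X_1|\ge2(k-1)+2(\Delta-2).$$

This forces $k=2$, with equality throughout. Thus opposite sites of the 4-cycle have identical neighborhoods. The argument applies to every 4-cycle.

Any two neighbors of $r_1$ are opposite sites of a 4-cycle through $r_1$ and $r_3$. So all $\Delta$ neighbors of $r_1$ have the same $\Delta$ neighbors, and $G=K_{\Delta,\Delta}$.

### 4. Completion of the proof

Outside this exceptional case, $\phi_v$ is injective by Sec. B.1. No component of a proper induced subgraph of $G$ is $\Delta$-regular, and both $D$ and $\mu$ are multiplicative over components. Induction on $L$ using (5) proves (4).

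For $K_{\Delta,\Delta}$ with $N=2\Delta-2$, put $g_{ij}=(-1)^{i+j}\Omega_i\otimes\Omega'_j$. Here $\Omega_i$ is the Slater determinant of the states $1,\dots,\Delta-1$ on the first sublattice without site $i$. Likewise, $\Omega'_j$ is that of the states $\Delta,\dots,2\Delta-2$ on the second sublattice without site $j$. Then $g_{ij}\in\mathcal K(G\setminus ij)$, and

$$dg=\sum_a\Big(\sum_i(-1)^i|a\rangle_i\Omega_i\Big)\otimes\Big(\sum_j(-1)^j|a\rangle_j\Omega'_j\Big)=0,$$

because for each $a$ one factor is a determinant with a repeated state. Applying $\Pi_{G-v}$ shows that $\ker\phi_v\ne0$. Hence $D>\mu$ by (5).

## Appendix C

In this Appendix we prove Result 3(i), with $N=4$. Any cluster embeds in a torus. Its form $Q$ is a restriction of that of the torus, obtained by setting $g_e=0$ on the missing bonds and fixing the states of the missing sites. So it suffices to treat a torus.

There $\nu_e=4$, and $Q=\sum_vQ_v$, where $Q_v$ contains the three terms of (13) with a pivot about $v$.

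Apply Sec. B.2 to a hexagon. There are four cycle labels and six outer neighbors, one for each site of the hexagon. The sequences $h_i$ and $\tau_i$ have period 12. The six transpositions $\tau_i$ with even $i$ join each of two cycle labels to each of three outer sites. The same is true for odd $i$.

### 1. Frustration on five sites

On $(\mathbb C^4)^{\otimes5}$, the sum of the six transpositions joining a set of two factors to the other three is at least $-4$.

To see this, recall that the sum of all transpositions acts in the irreducible representation $\lambda$ as the content sum $c(\lambda)$. Our operator therefore has eigenvalues $c(\lambda)-c(\alpha)-c(\beta)$. Here $\lambda$ is a partition of 5 with at most four rows, and $\alpha\otimes\beta$ occurs in its restriction to $S_2\times S_3$. There are three cases:

- If $c(\lambda)\ge0$, use $c(\alpha)+c(\beta)\le1+3$.
- If $\lambda=(2,2,1)$, then $c(\lambda)=-2$ and $\beta\ne(3)$. The eigenvalue is at least $-3$.
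- If $\lambda=(2,1,1,1)$, then $c(\lambda)=-5$. Either $\beta=(1,1,1)$, which gives at least $-3$, or $\beta=(2,1)$ and $\alpha=(1,1)$, which gives $-4$.

For the projectors $p_i=(1+\tau_i)/2$, it follows that

$$\sum_{i=0}^{11}p_i\ge2.\tag{C1}$$

### 2. The estimate on a hexagon

By the triangle inequality, the two terms of $Q_{r_{i+1}}$ that involve the outer bond add up to at least half the square of (B2). Using $p_i\tau_i=p_i$, we find

$$Q_{r_{i+1}}\ge\|h_{i+1}-h_i\|^2+2\left\|p_i\,\frac{h_i+h_{i+1}}2\right\|^2 .$$

Write $h_i=\bar h+y_i$ with $\sum_{i=0}^{11}y_i=0$, and put $Y=\sum_i\|y_i\|^2$. The Laplacian on a ring of twelve sites gives

$$\sum_i\|h_{i+1}-h_i\|^2\ge(2-\sqrt3)\,Y.$$

For the other term, use $\|a+b\|^2\ge\frac1{10}\|a\|^2-\frac19\|b\|^2$ with $a=p_i\bar h$ and $b=p_i(y_i+y_{i+1})/2$. Together with (C1), this gives

$$\sum_{i=0}^{11}Q_{r_{i+1}}\ge\frac25\|\bar h\|^2+\Big(2-\sqrt3-\frac29\Big)Y\ge\frac1{30}\left(12\|\bar h\|^2+Y\right)=\frac1{30}\sum_{i=0}^{11}\|g_{e_i}\|^2 .$$

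Both sides traverse the hexagon twice. Each site lies in three hexagons and each bond in two, so summing over hexagons gives $3Q\ge\frac2{30}\|g\|^2$. Thus $Q\ge\|g\|^2/45$, and (14) yields $\gamma\ge1/180$.

## Appendix D

In this Appendix we prove that $\gamma\le1/(Nm)$ on the Cayley tree with coordination number $N$ and radius $m$. Result 3(iii) is the case $N=4$.

Let $R_m$ be the rooted tree with $m$ levels in which every site that is not a leaf has $N-1$ children, and call its root $u$. Let $\mathcal P_m$ be the space of homogeneous polynomials of degree $m$ in $x\in\mathbb C^N$, with the inner product for which $x_a^\dagger=\partial_a$.

We claim that there are isometries $J_m:\mathcal P_m\to\mathcal K(R_m)$ and $J'_m:\mathcal P_{m-1}\to\mathcal K(R_m-u)$ such that

$$\langle a|_u\,J_m=m^{-1/2}J_m'\,\partial_a,\qquad \Pi_{R_m}|a\rangle_u\,J_m'=m^{-1/2}J_m\,x_a .\tag{D1}$$

For $m=1$, take $J_1x_a=|a\rangle$ and $J_1'1=1$.

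Assume (D1) for $m$, and join the roots of $k$ copies of $R_m$ to a new site $v$. Describe the copies by variables $x_1,\dots,x_k\in\mathbb C^N$, and describe the state of $v$ by a linear function of $y\in\mathbb C^N$. On the images of the isometries, (D1) gives

$$\phi_v(g)=m^{-1/2}\sum_i(y\cdot x_i)\,g_i,\qquad(\phi_v^\dagger\psi)_i=m^{-1/2}\,\partial_y\cdot\partial_{x_i}\psi .\tag{D2}$$

### 1. The induction step

Take $k=N-1$, and let $C$ be the cross product of $x_1,\dots,x_{N-1}$. The map $p\mapsto p(C)$ on $\mathcal P_m$ is nonzero and intertwines unitary actions of SU($N$). By Schur's lemma it is a multiple of an isometry. Normalizing it and composing with $J_m^{\otimes(N-1)}$ defines $J'_{m+1}$.

Next define

$$J_{m+1}q=(m+1)^{-1/2}\sum_a|a\rangle\,J'_{m+1}\partial_aq .$$

This is an isometry by Euler's identity, and it obeys the first relation in (D1). Its image lies in $\ker\phi_v^\dagger=\mathcal K(R_{m+1})$, because

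$$\partial_y\cdot\partial_{x_i}\sum_ay_a(\partial_aq)(C)=\sum_{a,b}(\partial_a\partial_bq)(C)\,\frac{\partial C_b}{\partial x_{i,a}}=0 .$$

Here the last factor is antisymmetric in $a$ and $b$.

The orthogonal complement of this image in $\mathbb C^N\otimes J'_{m+1}\mathcal P_m$ corresponds to the kernel of $|a\rangle\otimes p\mapsto x_ap$. It is therefore spanned by the polynomials $(y_aC_b-y_bC_a)\,r(C)$, with $r\in\mathcal P_{m-1}$.

By the expansion of a double cross product, $y_aC_b-y_bC_a$ is a sum of terms $y\cdot x_i$ multiplied by minors of the other vectors $x_j$. By (D2), the complement lies in $\mathrm{ran}\,\phi_v$, which is orthogonal to $\mathcal K(R_{m+1})$. So $\Pi_{R_{m+1}}$ acts on $\mathbb C^N\otimes J'_{m+1}\mathcal P_m$ as $J_{m+1}J_{m+1}^\dagger$. This gives the second relation in (D1).

### 2. A low-energy state

Take $k=N$, which produces the Cayley tree of radius $m$, and put

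$$\psi=y_N\det(x_1,\dots,x_N)\prod_{j=1}^Nx_{j,1}^{\,m-1}.$$

The $i$-th component of $\phi_v^\dagger\psi$ is $m^{-1/2}\prod_jx_{j,1}^{m-1}$ times the cofactor of $x_{i,N}$. Cofactor expansion then gives $\phi_v\phi_v^\dagger\psi=\psi/m$.

Thus $\psi\in\mathrm{ran}\,\phi_v$, so it is orthogonal to all ground states. It is annihilated by every bond term away from $v$. Hence

$$N\langle\psi,\mathscr H_G\psi\rangle=\|\phi_v^\dagger\psi\|^2=\|\psi\|^2/m ,$$

and the variational principle gives $\gamma\le1/(Nm)$.

## References

[1] K. I. Kugel and D. I. Khomskii, Sov. Phys. Usp. **25**, 231 (1982).

[2] Q.-Q. Shi, H.-Q. Zhou, I. P. McCulloch and M. T. Batchelor, arXiv:2309.04973.

[3] N. Read and H. Saleur, Nucl. Phys. B **777**, 263 (2007); B. Aufgebauer and A. Klümper, J. Stat. Mech. P05018 (2010).

[4] H.-Q. Zhou, J. J. Osborne, Q.-Q. Shi and I. P. McCulloch, arXiv:2502.14605.

[5] R. Ferydouni and B. Nachtergaele, arXiv:2609.38074; see also T. Koma and B. Nachtergaele, Lett. Math. Phys. **40**, 1 (1997).

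[6] O. Sattath, S. C. Morampudi, C. R. Laumann and R. Moessner, Proc. Natl. Acad. Sci. USA **113**, 6433 (2016).

[7] R. Movassagh, E. Farhi, J. Goldstone, D. Nagaj, T. J. Osborne and P. W. Shor, arXiv:1001.1006; M. Coudron and R. Movassagh, arXiv:1209.4395.

[8] K. He, Q. Li, X. Sun and J. Zhang, arXiv:1804.07055; S. C. Morampudi and C. R. Laumann, arXiv:1808.08674.

[9] N. Hunter-Jones and M. Lemm, arXiv:2509.22438; S. Knabe, J. Stat. Phys. **52**, 627 (1988).

[10] A. Conca and V. Welker, Algebra Number Theory **13**, 455 (2019).

[11] M. Farrokhi D. G., S. Gharakhloo and A. A. Yazdan Pour, arXiv:2110.12168; M. Farrokhi D. G. and A. A. Yazdan Pour, arXiv:2502.02826.

[12] Kapon's theorem, as reported in E. Tolosa-Villarreal, arXiv:2405.20480.

[13] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[14] C. D. Godsil, J. Graph Theory **5**, 285 (1981). For the thermodynamic limit, see also M. Abért, P. Csikvári and T. Hubai, arXiv:1405.6740.

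[15] E. Lubkin, J. Math. Phys. **19**, 1028 (1978).
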